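\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Non-lattice polygons with optimal dynamics: five sides and more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\ge5$ we construct infinitely many $k$-gons whose billiard flow
satisfies the Veech dichotomy and whose unfoldings are not lattice surfaces.
The unfoldings are branched covers of lattice surfaces. We prove that no such
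cover gives an example with three or four sides.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

By a {\em polygon} we mean a closed topological disc embedded in the plane and
bounded by finitely many segments, with angles that are rational multiples of
$\pi$. A {\em $k$-gon} has exactly $k$ vertices; the angles $\pi$ and $2\pi$
are not allowed. The billiard flow in a polygon $\cQ$ unfolds to the
straightline flow on a translation surface $M_\cQ$. A translation surface has
{\em optimal dynamics} if each direction is completely periodic or uniquely
ergodic. It is a {\em lattice surface} if the derivatives of its affine
automorphisms form a lattice in $\mathrm{SL}_2(\R)$. We apply both terms to
$\cQ$ when they apply to $M_\cQ$.

Veech \cite{V} proved that lattice surfaces have optimal dynamics. Smillie and
Weiss \cite{SW} disproved the converse, using covers of a lattice surface
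branched over a single point. Cohen and Weiss \cite{CW} realized such covers by
{\em parking garages}, which are billiard tables immersed in the plane, and
asked whether an embedded example exists. Cohen \cite{C} had shown that none
arises, with a single branch point, from the lattice polygons then known. We
allow arbitrary branching, and determine exactly how many sides the resulting
examples can have.

\begin{thm}\label{thm: main}
There is a non-lattice $k$-gon with optimal dynamics, whose unfolding covers a
lattice surface, if and only if $k\ge5$. For each $k\ge5$ there are infinitely
many, with pairwise distinct holonomy fields.
\end{thm}

The holonomy field \cite{KS} is unchanged by affine maps and by branched
covers, so these operations do not relate the examples to one another. We do
not decide whether the covering hypothesis can be removed when $k\le4$.

A surface with optimal dynamics satisfies {\em strict ergodicity and
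topological dichotomy} if, in addition, every saddle connection direction is
completely periodic. For the garages of \cite{CW} this would have followed if
the centers of the double regular $n$-gon were connection points, but Boulanger
\cite{B} has shown that for odd $n\ge7$ they are not. Some of our polygons do
have the stronger property; see Figure \ref{fig}.

\begin{thm}\label{thm: strong}
There is a convex non-lattice pentagon satisfying strict ergodicity and
topological dichotomy. For infinitely many real quadratic fields $K$ there is
a non-lattice octagon with the same property and with holonomy field $K$.
\end{thm}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.6]
\draw[thick] (0,0)--(0:.966)--(45:.866)--(90:.966)--(135:.866)--cycle;
\draw[dashed] (45:.866)--(0,0)--(90:.966);
\end{tikzpicture}\hspace{1.5cm}
\begin{tikzpicture}[scale=.75]
\draw[thick] (0,0)--(0,-1.732)--(1.743,-.726)--(2.162,0)--(1.743,.726)
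--(0,1.732)--(-1.743,.726)--(-2.162,0)--cycle;
\draw[dashed] (2.162,0)--(0,0)--(0,1.732);
\end{tikzpicture}
\caption{The pentagon and one of the octagons.}\label{fig}
\end{figure}

Several branch points can destroy unique ergodicity, as Cheung, Hubert and
Masur \cite{CHM} showed for double covers. In \S\ref{sec: prelim} we extend the
arguments of \cite{SW} and \cite{CHM} to a topological test for optimal
dynamics. A related sufficient condition for unique ergodicity of cyclic covers
appears in \cite{BS}. In \S\ref{sec: examples} we construct polygons which pass
the test. In \S\ref{sec: four} we show that non-lattice triangles and
quadrilaterals fail it. This does not use the conjectural list of obtuse
lattice triangles: we extract what is needed from an obstruction of Mirzakhani
and Wright \cite{MW}.

\section{Preliminaries}\label{sec: prelim}

Covers of translation surfaces are translations in charts, and may be branched
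anywhere. A surface is {\em non-arithmetic} if it does not cover a torus, and
{\em primitive} if it covers no surface of lower genus. A non-arithmetic
surface covers a unique primitive surface, to which its affine automorphisms
descend \cite{Mo2}. We write $\Aff(X)$ for the group of orientation preserving
affine automorphisms of $X$, and $D\varphi$ for the derivative of $\varphi$. A
point is {\em periodic} if its $\Aff(X)$-orbit is finite.

Throughout, $X$ is a non-arithmetic lattice surface on which $D$ is injective.
Injectivity holds if $X$ is primitive. It also holds if $X$ has just one
singularity, since a cyclic cover cannot have exactly one branch point. If some
$\iota\in\Aff(X)$ has derivative $-\mathrm{Id}$, then $\iota$ is a central
involution, its fixed points are periodic, and we put $\bar X=X/\iota$.
Otherwise we put $\bar X=X$. Let $\Pi\subset X$ be the set of periodic points,
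including the singularities. Their images in $\bar X$ are also called periodic.

\begin{prop}\label{prop: known}
\begin{itemize}
\item[(a)] The set $\Pi$ is finite \cite{GHS}, and hyperbolic elements of
$\Aff(X)$ have irrational trace \cite{KS,GJ}.
\item[(b)] A cover of $X$ is a lattice surface if and only if all its branch
points are periodic \cite{GJ,GHS}.
\item[(c)] If $X$ is primitive and $b_1,\dots,b_r$ are aperiodic points with
distinct images in $\bar X$, then the $\Aff(X)$-orbit of $(b_1,\dots,b_r)$ is
dense in $X^r$ \cite{AW}.
\item[(d)] If the holonomy field of $X$ is quadratic, then every nonzero vector
in the $\Q$-span of the absolute periods points in a completely periodic
direction \cite[Thm.~A.1]{Mc1}.
\end{itemize}
\end{prop}

Statement (c) is the theorem of Apisa and Wright that every irreducible marking
of more than one point comes from a map to a half-translation surface. For
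primitive $X$ the only such map of degree greater than one is $X\to X/\iota$.

Let $\pi:Y\to X$ be a cover of degree $d$. A {\em disc system} is a union
$\cD\subset\bar X$ of disjoint closed topological discs, one around each
periodic point, whose interior contains the images of all the branch points. We
say that $\pi$ {\em splits} if, for some disc system, the part of $Y$ lying
over $\bar X\sm\cD$ is disconnected.

\begin{prop}\label{prop: test}
\begin{itemize}
\item[(a)] If $\pi$ does not split, then $Y$ has optimal dynamics.
\item[(b)] If $\pi$ splits and $X$ is primitive, then $Y$ has uncountably many
non-ergodic directions. In particular it does not have optimal dynamics.
\end{itemize}
\end{prop}

In the proof, $B$ denotes the set of aperiodic branch points.

\begin{proof}[Proof of (a)]
Completely periodic directions of $X$ are completely periodic on $Y$. Take any
other direction and make it vertical. It is uniquely ergodic on $X$, so every
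invariant probability measure on $Y$ projects to Lebesgue measure and is
absolutely continuous. It therefore suffices to show that the indicator
function $f$ of an invariant set is a.e.\ constant. The sum of $f$ over a fiber
of $\pi$ is a.e.\ equal to a constant $j$. We argue as in Masur's criterion
\cite{Ma}.

The vertical direction is not a cusp of the lattice. Hence there are
$t_k\to\infty$ and $\varphi_k\in\Aff(X)$ with
$\mathrm{diag}(e^{t_k},e^{-t_k})=h_kD\varphi_k$, where $h_k$ converges. Passing
to a subsequence, assume that $\varphi_k(b)$ converges for each $b\in B$.
Choose a union $\cD\subset\bar X$ of disjoint discs, one around each periodic
point, with the images of the limits in its interior. For large $k$,
$\varphi_k^{-1}(\cD)$ is a disc system. So $\varphi_k\pi$ restricts to a
connected unbranched cover of the part of $X$ over $\bar X\sm\cD$. Along a
subsequence these covers are isomorphic to a fixed cover $W$, and $f$ gives
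functions $f_k$ on $W$.

Consider a small parallelogram in $W$ whose sides are in the directions
$h_k^{-1}(\text{vertical})$ and $h_k^{-1}(\text{horizontal})$. The function
$f_k$ is constant in the first direction. A Lipschitz function on $Y$ varies by
$O(e^{-t_k})$ along segments of the parallelogram in the second direction.
Approximating $f$ in $L^1$ by Lipschitz functions, we see that on the
parallelogram the $L^1$-distance from $f_k$ to the constants tends to zero.
Since $W$ is connected, a subsequence of $f_k$ converges in $L^1(W)$ to a
constant, which is $0$ or $1$. Thus $j=0$ or $j=d$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $U_\varepsilon$ be the open $\varepsilon$-neighborhood of $\Pi$. We always
take $\varepsilon$ small, and implied constants depend only on $\pi$. An {\em
$\varepsilon$-splitting} is a pair $(\varphi,E)$, where $\varphi\in\Aff(X)$,
$\varphi(B)\subset U_\varepsilon$, and $E$ is a union of some, but not all, of
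the components of $(\varphi\pi)^{-1}(X\sm U_\varepsilon)$.

\smallskip
{\em Step 1: $\varepsilon$-splittings exist for every $\varepsilon$.}
Let $r$ be the number of images of $B$ in $\bar X$, and let $\Omega$ be the
space of $r$-tuples as in Proposition \ref{prop: known}(c). Let
$\tilde\Omega\to\Omega$ be the finite covering whose fiber consists of the
degree $d$ covers of $X$ branched at most over $\Pi$, the $b_i$ and the
$\iota b_i$. Let $F\subset\tilde\Omega$ be the closure of the orbit of $\pi$.
The boundary of $F$ projects to a closed, invariant, nowhere dense subset of
$\Omega$. This is empty by Proposition \ref{prop: known}(c), so $F$ contains
the component of $\pi$. An isotopy which shrinks a splitting disc system joins
$\pi$ to a cover which is unbranched and disconnected over
$X\sm U_\varepsilon$. Such covers form an open set, so one of them is of the
form $\varphi\pi$.

\smallskip
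{\em Step 2: a finite set of directions.}
For a periodic direction $\theta$, cut $X$ into cylinders along the leaves
through $\Pi$. Choose a parabolic $\rho_\theta\in\Aff(X)$ which fixes these
leaves pointwise and twists each cylinder a multiple of $d!$ times. It has the
form $(x,y)\mapsto(x+ty,y)$, where $y$ is the height in the cylinder. On a
cylinder of circumference $c$ put $a_\theta=ty/(d!\,c)$. This defines a
continuous map $a_\theta:X\to\R/\Z$.

We claim that there is a finite set $\Theta$ of periodic directions such that,
for each $p\notin\Pi$ close to $\Pi$, some $a_\theta(p)$ with $\theta\in\Theta$
is irrational. Take a hyperbolic $A\in\Aff(X)$ fixing all points of $\Pi$ and
all eigenrays issuing from them. Take periodic directions $\theta_1,\theta_2$
separated by the eigendirections, and let
$\Theta=\{DA^{-i}\theta_j: 0\le i\le2,\ j=1,2\}$. The points $p,Ap,A^2p$ lie in
one closed quadrant between eigenrays at some $z\in\Pi$. For one of the
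$\theta_j$, this quadrant minus $z$ lies, near $z$, in a single open cylinder.
The distance to the boundary through $z$, divided by the height of the
cylinder, is a nonvanishing linear function $h$ there, and
\[
h(A^2p)+h(p)=\operatorname{tr}(DA)\,h(Ap).
\]
Hence some $h(A^ip)$ is irrational, which proves the claim.

\smallskip
{\em Step 3: moves.}
Let $p=(p_i)\in X^B$. A {\em move of size $\eta$} replaces $p$ by
$\rho_\theta^mp$, where $\theta\in\Theta$, $m\ge1$, and every $ma_\theta(p_i)$
is at distance less than $\eta$ from $0$. Its effect is to slide each $p_i$
along its leaf by an amount $\delta_i=O(\eta)$.

Let $(\varphi,E)$ be an $\varepsilon$-splitting, and apply a move of size
$O(\varepsilon)$ to $\varphi(B)$. We claim that there is an
$O(\varepsilon)$-splitting $(\rho_\theta^m\varphi,E')$ with
$\area(E\triangle E')=O(\varepsilon)$. Let $G$ be a homeomorphism of $X$ which
slides every leaf along itself by $O(\varepsilon)$, by $\delta_i$ on the leaf
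of $p_i$, and by $0$ on the leaves through $\Pi$. On each annulus between these
leaves, $G^{-1}\rho_\theta^m$ turns both boundaries by multiples of $d!$ full
turns. It therefore lifts to a leaf preserving homeomorphism $H$ of $Y$, so
that $\rho_\theta^m\varphi\pi=G\varphi\pi H$. Let $E'$ be the part of
$H^{-1}(E)$ lying over $X\sm U_{O(\varepsilon)}$. The sets $E$ and $E'$ agree
on all leaves whose projections avoid $U_{O(\varepsilon)}$, and the other
leaves have total area $O(\varepsilon)$.

\smallskip
{\em Step 4: from any $p\in U_\varepsilon^B$, at most $2|B|$ moves of size
$O(\varepsilon)$ bring all the points arbitrarily close to $\Pi$.}
For fixed $m$, being a move of size $\eta$ is an open condition on $p$. So we
may work with limits of moves. Moves fix $\Pi$, so it is enough to bring one
more point to $\Pi$ by two such limits.

Choose $\theta\in\Theta$ with some $a_\theta(p_i)$ irrational, and another
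$\theta'\in\Theta$. Let $e,e'$ be unit vectors in these directions. The closure
of the multiples of $(a_\theta(p_i))$ in $(\R/\Z)^B$ contains a one-parameter
subgroup. Hence there is a nonzero $\xi\in\R^B$ such that
$p(s)=(p_i+s\xi_ie)$ is a limit of moves of size $O(\varepsilon)$ whenever
$s=O(\varepsilon)$. Here $\xi_i=0$ unless $p_i$ is interior to a
$\theta$-cylinder. Normalize so that $\max|\xi_i|=\xi_j=1$. Choose
$s_0,s_0'=O(\varepsilon)$ so that going from $p_j$ by $s_0e$ and then by
$s_0'e'$ leads to $\Pi$.

For $s$ in a small open interval with endpoint $s_0$, each $p_i(s)$ with
$\xi_i\ne0$ stays inside one $\theta'$-cylinder, of circumference $c_i'$. The
vector $(a_{\theta'}(p_i(s)))$ is then an affine function of $s$, whose
derivative is a nonzero multiple of $(\xi_i/c_i')$. For all but countably many
$s$, a character vanishing on this vector also vanishes on the line spanned by
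$(\xi_i/c_i')$. So the closure of its multiples contains that line, and
$(p_i(s)+s_0'\xi_ie')$ is a limit of moves of size $O(\varepsilon)$ from
$p(s)$. As $s\to s_0$ the $j$th point tends to $\Pi$, and no point has moved by
more than $O(\varepsilon)$.

\smallskip
{\em Step 5: conclusion.}
Let $(\varphi,E)$ be an $\varepsilon$-splitting, let $\theta\in\Theta$, and let
$I$ be an open arc around $D\varphi^{-1}\theta$. By Step 4, a product $\psi$ of
boundedly many moves takes $p=\varphi(B)$ into $U_{\varepsilon/2}$. Let
$m\to\infty$ so that all $ma_\theta(p_i)\to0$, and put
$\varphi'=\psi\rho_\theta^m\varphi$. For large $m$, Step 3 gives an
$\varepsilon/2$-splitting $(\varphi',E')$ with
\[
\area(E\triangle E')=O(\varepsilon),\qquad (D\varphi')^{-1}\Theta\subset I.
\]
Here we extend $E'$ over the unbranched annuli
$U_{O(\varepsilon)}\sm U_{\varepsilon/2}$.

Iterate this, using at each stage two directions of $\Theta$ and small arcs
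with disjoint closures inside the previous arc. We obtain a Cantor set of limit
directions. Along each branch the sets $E_k$ converge in measure to a set
$E_\infty$. If the initial $\varepsilon$ is small, $E_\infty$ is neither null
nor conull. Up to area $O(2^{-k}\varepsilon)$, the set $E_k$ is a union of
leaves in a direction of the $k$th arc. So the indicator of $E_\infty$ has zero
distributional derivative in the limit direction, which is therefore not
ergodic.
\end{proof}

We now turn to unfoldings. Let $\cP$ be a polygon, and let $N$ be the least
common denominator of its angles, measured in units of $\pi$. A cyclic group of
rotations of order $N$ acts on $M_\cP$. The quotient is the sphere $S_\cP$
obtained by doubling $\cP$. A vertex whose angle has denominator $q$ has $N/q$
preimages in $M_\cP$, each with stabilizer of order $q$.

\begin{lem}\label{lem: periods}
The holonomy of a saddle connection of $M_\cP$ lies in the $\Q$-span $V$ of the
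absolute periods.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of points above the vertices. Holonomy induces a
rotation equivariant map from the rational divisors of degree zero on $\Sigma$
to $\C/V$. On $\C/V$, a generator of the rotation group is annihilated by the
$N$th cyclotomic polynomial. On the divisors this polynomial acts invertibly,
since every point of $\Sigma$ has nontrivial stabilizer. So the map is zero.
\end{proof}

Suppose that $\cP$ tiles $\cQ$ by reflections, with $\ell$ tiles. This gives a
map $S_\cQ\to S_\cP$ of degree $\ell$, and $M_\cQ$ is a component of its
pullback to $X=M_\cP$ (cf.\ \cite{Vo,CW}). If $\cP$ and $\cQ$ have the same
$N$, the pullback is connected. The {\em type} of a vertex of $\cP$ is the list
of local degrees above it. A boundary point of $\cQ$ where $j$ tiles meet
contributes an entry $j$. An interior point where $2j$ tiles meet contributes
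two such entries. Let $\bar Y\to\bar X$ be the pullback of $S_\cQ\to S_\cP$ to
$\bar X$. Above a vertex with denominator $q$ and monodromy $\sigma$,
\begin{equation}\label{eq: power}
\text{the monodromy of $\bar Y\to\bar X$ is conjugate to }
\sigma^{q/\gcd(q,2)}.
\end{equation}

\section{Non-lattice optimal polygons with at least five sides}
\label{sec: examples}

In this section $N$ is even. Given a disc system $\cD$, let $\bar W$ be the
part of $\bar Y$ over $\bar X\sm\cD$. To prove that $M_\cQ\to X$ does not
split, it suffices to check for each $\cD$ that:
\begin{itemize}
\item[(i)] $\bar W$ is connected;
\item[(ii)] some boundary circle of $\bar W$ has odd degree over the boundary
of a disc around a fixed point of $\iota$.
\end{itemize}
Indeed, by (ii) the double cover $X\to\bar X$ remains nontrivial when pulled
back to $\bar W$. Condition (ii) is automatic when $\ell$ is odd.

\begin{proof}[Proof of Theorem \ref{thm: strong}]
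For $0<t<2$ let $\cR_t\subset\C$ be the quadrilateral with vertices
\[
0,\qquad 3-t,\qquad \tfrac32(2-t)+\tfrac{\sqrt3}{2}\,t\,i,\qquad \sqrt3\,i .
\]
Its angles are $\pi/2,\pi/3,5\pi/6,\pi/3$, and its area is
$\frac{\sqrt3}{4}(6-t^2)$. The unfolding $(X,\omega_t)$ has genus three and one
singularity. The involution $\iota$ fixes the singularity and the three points
above $0$. So the anti-invariant cohomology $H^-$ has dimension four.

Suppose that $t$ is a quadratic irrational whose conjugate $t'$ satisfies
$tt'=6$. We check that $X$ is a Prym eigenform; eigenforms with this symmetry
are studied in \cite{TZ}. The class of $\omega_t$ is an affine function of $t$
with coefficients in $\Q(\sqrt{-3})$, and we extend it to all real $t$.
Rotation invariance gives $\int\omega_t\wedge\omega_s=0$. By reflection symmetry
$\frac i2\int\omega_t\wedge\bar\omega_s$ is real, so by the area formula it
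equals $3\sqrt3(6-ts)$. Thus the plane spanned by $\operatorname{Re}\omega_t$
and $\operatorname{Im}\omega_t/\sqrt3$ is defined over $K=\Q(t)$, and its
Galois conjugate is its symplectic complement in $H^-$. Both planes are
therefore Hodge substructures, and $K$ acts on the Prym variety by real
multiplication with eigenform $\omega_t$.

By McMullen \cite{Mc2}, a Prym eigenform with a single zero is a lattice
surface. The holonomy field of $X$ is $K$. By Freedman \cite{F}, the periodic
points of a non-arithmetic Prym eigenform with a single zero in genus three are
the fixed points of $\iota$. So the vertices of angle $\pi/3$ give two
aperiodic points of $\bar X$.

Let $\cQ$ be the octagon formed by $\cR_t$ and its mirror images in the two
axes. The vertices of angle $\pi/3$ have type $(2,1)$. By \eqref{eq: power} and
Proposition \ref{prop: known}(b), $\cQ$ is not a lattice polygon. The vertex
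$0$ has type $(3)$, so $\bar Y$ is totally ramified over three periodic points.
In any disc system, one of their three discs contains neither aperiodic branch
point. Its boundary has connected preimage, which gives (i). Since $\ell=3$,
Proposition \ref{prop: test}(a) shows that $\cQ$ has optimal dynamics. Saddle
connection directions are periodic by Lemma \ref{lem: periods} and Proposition
\ref{prop: known}(d).

We may take $t=(r-\sqrt{r^2-24})/2$ for any integer $r>5$ such that $r^2-24$ is
not a square. Each prime $p\equiv1\pmod{24}$ divides some $r^2-24$ exactly
once, so infinitely many fields occur.

For $t=3-\sqrt3$, the quadrilateral $\cR_t$ consists of two copies of the
triangle with angles $\pi/4,\pi/3,5\pi/12$, and has the same unfolding as this
triangle. Three copies of the triangle around the vertex of angle $\pi/4$ form
a convex pentagon, with angles $3\pi/4$, $\pi/3$, $5\pi/6$, $2\pi/3$,
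$5\pi/12$. By \eqref{eq: power}, $\bar Y$ is again branched over the two
aperiodic points and totally ramified over three periodic points. The same
argument applies.
\end{proof}

This settles $k=8$ in Theorem \ref{thm: main}. For the other values, let
$n\ge5$ be odd. Let $\cT_n$ be the triangle with vertices $c,m,s$ of angles
$\pi/n$, $\pi/2$, $(n-2)\pi/2n$. Its unfolding $X$ is the double regular
$n$-gon, a lattice surface with one singularity and holonomy field
$\Q(\cos\frac\pi n)$ \cite{V}. Its periodic points are its Weierstrass points
\cite{ASZ}. Thus the sphere $\bar X$ has $n$ periodic points above $m$, which
we call {\em $m$-points}, and one periodic point above $s$. The single point
above $c$ is aperiodic. We keep the names $s$ and $c$ for these last two.

Put $\zeta=e^{\pi\sqrt{-1}/n}$. For even $i$ let $s_i=\zeta^i$, and for odd $i$
let $m_i=\cos(\pi/n)\zeta^i$ and $c_i=2m_i$. The wedge between the rays through
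$\zeta^i$ and $\zeta^{i+1}$ contains two copies of $\cT_n$. The inner copy
$t_i$ has a vertex at $0$, and the outer copy $t_i'$ is its mirror image in the
side opposite $0$. For example, $t_0$ has vertices $0,s_0,m_1$, and $t_0'$ has
vertices $c_1,s_0,m_1$. Define the following polygons, where $j\ge3$ is odd.

\begin{center}\small
\begin{tabular}{c|c|l|l}
 & condition & tiles & vertices in cyclic order\\ \hline
$\cQ_5$ & none & $t_0,t_1,t_0'$ & $0,s_0,c_1,m_1,s_2$\\
$\cQ_6$ & $3\mid n$ & $t_1,t_2,t_3,t_0',t_1'$ & $0,m_1,s_0,c_1,s_2,s_4$\\
$\cQ_7$ & $21\mid n$ & $t_0,\dots,t_6,t_2',t_3',t_6'$ &
$0,s_0,s_2,c_3,s_4,s_6,c_7$\\
$\cP_j$ & $3j\mid n$ & $t_0,\dots,t_{j-1},t_{j-2}'$ &
$0,s_0,s_2,\dots,s_{j-3},m_{j-2},c_{j-2},s_{j-1},m_j$
\end{tabular}
\end{center}

The polygon $\cP_j$ has $(j+9)/2$ vertices and lies in a wedge of angle at most
$\pi/3$. Let $\cQ_{j+6}$ be its union with its mirror image in the side
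$[0,m_j]$; the right angle at $m_j$ becomes straight. Let $\cQ_{j+7}$ be its
union with its mirror image in $[0,s_0]$. For each $k\ge5$ other than $8$, we
have now defined an embedded $k$-gon $\cQ_k$ for infinitely many $n$. So the
next result completes the existence part of Theorem \ref{thm: main}.

\begin{thm}
Each $\cQ_k$ is a non-lattice polygon with optimal dynamics.
\end{thm}

\begin{proof}
In each case the type of $c$ has an even entry. Since $n$ is odd, $c$ is a
branch point by \eqref{eq: power}, and $\cQ_k$ is not a lattice polygon. We fix
a disc system and check (i) and (ii).

For $k=5$ we have $\ell=3$, and $\bar Y$ is totally ramified over every
$m$-point. One whose disc does not contain $c$ gives (i).

For $k=6$ the types of $c,m,s$ are $(3,2)$, $(3,2)$, $(3,1,1)$. For $k=7$ they
are $(7,2,1)$, $(2,2,2,2,2)$, $(3,3,3,1)$. In both cases \eqref{eq: power}
shows that the monodromy of $\bar Y$ is a transposition at $c$ and is trivial
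at $s$. The disc around $s$ gives (ii).

Let $z$ be the periodic point whose disc contains $c$. The transposition either
joins two cycles of the monodromy at $z$, or cuts one cycle in two. In the
first case the preimage of $\cD$ consists of discs, and $\bar W$ is connected.
In the second case $z$ is an $m$-point, and the preimage consists of discs and
one annulus. Suppose then that $\bar W$ is disconnected. It has two components,
each containing one end of the annulus.
\begin{itemize}
\item If $k=7$, each end has degree one and the other circles over this disc
have degree two. So both components have odd degree. This is impossible, since
all local degrees over the other $m$-points are two.
\item If $k=6$, the other $m$-points show that the components have degrees two
and three. The component of degree two cannot have two circles over this disc,
as these would be the two ends of the annulus. So it extends to a double cover
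of the sphere branched exactly over the $m$-points. This is impossible, since
$n$ is odd.
\end{itemize}

For $k\ge9$ we factor the cover as $\bar Y\to\bar Y'\to\bar X$, where $\bar Y'$
corresponds to $\cP_j$. The surface $\bar Y'$ is connected, because $\cP_j$ has
$N=2n$. For $\cP_j$ the type of $c$ is $(j,1)$. Since $j\mid n$, the map
$\bar Y'\to\bar X$ is unbranched over $c$. Hence the preimage of $\cD$ in
$\bar Y'$ consists of discs, each containing one point above a periodic point,
and its complement is connected. For (i) it suffices that one of these discs
contain exactly one branch point of the double cover $\bar Y\to\bar Y'$.

The branch points are $j$ of the $j+1$ points above $c$, together with the
points coming from the other end of the mirror side. If $k$ is odd, the latter
consist of one point above each $m$-point, and we use an $m$-point whose disc
does not contain $c$. If $k$ is even, there is just one such point, coming from
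$s_0$. Its disc has the required property unless $c$ lies in the disc of $s$.
In that case consider the vertex $s_{j-1}$, where three tiles meet. Since
$3\mid n$, it gives three unramified points of $\bar Y'$ above $s$. Each of
their discs contains exactly one point above $c$, and at least two of these
three points are branch points. This proves (i).

Finally, the vertex $m_{j-2}$ gives a point of local degree three above every
$m$-point, which proves (ii).
\end{proof}

\section{Covers give no examples with fewer sides}\label{sec: four}

It remains to prove the following.

\begin{thm}\label{thm: four}
Let $\cQ$ be a triangle or a quadrilateral whose unfolding covers a lattice
surface. If $\cQ$ has optimal dynamics, then it is a lattice polygon.
\end{thm}

We first need information about lattice triangles. Let $\Delta$ be a triangle
with vertices $u,v,w$, such that $X=M_\Delta$ is a non-arithmetic lattice
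surface. Let $\theta_i\pi$ be the angle at the vertex $i$, let $q_i$ be the
denominator of $\theta_i$, and let $n_i=N/q_i$ be the number of points above
$i$. The $n_i$ are pairwise coprime. We call $i$ {\em periodic} if these points
are periodic. A vertex with $\theta_i\neq1/q_i$ gives singularities, so it is
periodic.

For $a\in\Z/N$ let $x_i(a)$ be the fractional part of $a\theta_i$. Call $a$
{\em holomorphic} if the three $x_i(a)$ are positive and have sum $1$. Call it
{\em logarithmic at $i$} if $a\ne0$ and $x_i(a)=0$. The first assertion below
is the obstruction of \cite{MW}, and the second is its analogue for relative
periods.

\begin{lem}\label{lem: hodge}
Let $a$ be a holomorphic unit, and let $b=2-a$. If $b\ne a$, then $b$ is not
holomorphic. Moreover, $b$ is not logarithmic at a periodic vertex.
\end{lem}

\begin{proof}
Suppose otherwise. Place $u,v,w$ at $0,1,\infty$ on $S_\Delta$, and put
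$\eta_a=z^{x_u(a)-1}(1-z)^{x_v(a)-1}dz$. Define $\eta_b$ likewise. These are
eigenforms on $X$ for the rotation group, with characters $a$ and $b$, and
$\omega=\eta_1$ defines the translation structure. The form $\eta_a$ is
holomorphic, and $\eta_b$ has at worst simple poles in the set $\Sigma$ of
points above periodic vertices.

The eigenspaces of $H^1(X,\Sigma;\C)$ with unit characters are lines. Those
with characters $\pm a$ span a Galois conjugate $V_a$ of the plane
$\langle\omega,\bar\omega\rangle$. Deform $X$ along its Teichm\"uller disc, with
Beltrami differential $t\bar\omega/\omega$. By M\"oller's theorems
\cite{Mo1,Mo2}, the conjugate planes remain Hodge substructures in absolute
cohomology, and differences of periodic points are torsion in the factor of the
Jacobian which they span. So $\eta_a$ extends to a family of holomorphic forms
whose relative classes stay in $V_a$. Since $b\ne\pm a$, the derivative of this
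family pairs to zero with $\eta_b\in H^1(X\sm\Sigma;\C)$. The $(0,1)$-part of
the derivative is $\eta_a\bar\omega/\omega$, so
$\int_X\eta_a\eta_b\bar\omega/\omega=0$.

Put $k_i=x_i(a)+x_i(b)-2\theta_i$. These are integers with sum zero. Up to a
nonzero factor, the last integral is the convergent complex beta integral
\[
\int_\C z^{k_u}(1-z)^{k_v}|z|^{2\theta_u-2}|1-z|^{2\theta_v-2}\,dA
=\pm\pi\prod_i\frac{\Gamma(\theta_i+k_i)}{\Gamma(1-\theta_i)}\ne0 ,
\]
a contradiction.
\end{proof}

\begin{prop}\label{prop: triangles}
Suppose that $\Delta$ is scalene and that $\theta_u=1/q$ with $q$ odd.
\begin{itemize}
\item[(a)] If $N\equiv2\pmod4$, then $n_v=1$ or $n_w=1$.
\item[(b)] If $N$ is odd and $v$ is periodic, then $n_v\le n_u$.
\end{itemize}
\end{prop}

\begin{proof}
By Kenyon--Smillie and Puchta \cite{KS,P}, the acute scalene lattice triangles
have angles proportional to $(2,3,4)$, $(3,4,5)$ or $(3,5,7)$. For obtuse
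triangles we restate Lemma \ref{lem: hodge} using inequalities, as in
\cite{LNZ}. The numbers $L_i=x_i(2)$ then have sum $1$. If $a$ is a unit with
$x_i(a)\le L_i$ and $x_j(a)<L_j$, where $i\neq j$, then $a$ is holomorphic. Also
$2-a$ is holomorphic if the first inequality is strict, and logarithmic at $i$
if it is not. Since $4\nmid N$, the only unit with $2-a=a$ is $1$. So for units
$a\ne1$:
\begin{equation}\label{eq: star}
\text{if $x_i(a)<L_i$, or if $x_i(a)=L_i$ and $i$ is periodic, then
$x_j(a)\ge L_j$.}
\end{equation}
For $\{i,j\}=\{v,w\}$ this holds for $a=1$ too, since one of $v,w$ is obtuse.

We will use the following {\em shifts}. Let $p$ be a prime dividing $n_i$.
Adding multiples of $N/p$ to a unit $a$ fixes $x_i$, and moves each other $x_j$
through a coset of $\frac1p\Z/\Z$. At most one of these $p$ residues is not a
unit, and all are units if $p^2\mid N$. We call the corresponding value of
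$x_j$, if there is one, {\em excluded}.

\smallskip
(a) The claim is clear for right triangles, and the acute ones have
$N=9,12,15$. So let $\Delta$ be obtuse. Suppose that $p\mid n_v$ and
$p'\mid n_w$ are primes. They are odd and distinct, and $pp'\mid q$. We can
shift $x_v$ by multiples of $1/p'$ and, independently, $x_w$ by multiples of
$1/p$. Since $q_w$ is even, there is a unit with $x_w=1/q_w<L_w$. Shifting it
and using \eqref{eq: star} gives $L_v\le2/p'$. Hence
\[
L_w=1-\frac2q-L_v\ge1-\frac2{pp'}-\frac2{p'}\ge\frac1p ,
\]
and in the same way $L_v\ge1/p'$.

Since $q_v\ne q_w$, we may assume that $q_w\ne30$. The excluded value of $x_w$,
if it exists, has denominator $q_w/p=2h$, with $h$ odd and prime to $p$. Choose
$a$ so that this value is $\frac12$ if $h=1$, and $\frac12-\frac1h$ otherwise.
As $\{h,p\}\ne\{3,5\}$, it lies in $[\frac1p,1-\frac1p]$. The excluded value of
$x_v$ is nonzero, because $q_v$ is even. Replacing $a$ by $-a$ if necessary, we
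may assume that it is not in $[0,\frac1{p'})$. We can now shift $a$ to a unit
with $x_v<1/p'$ and $x_w<1/p$. This contradicts \eqref{eq: star}.

\smallskip
(b) Suppose that $n_v>n_u$, that is, $q_v<q$. If $q$ and $q_v$ are coprime,
take $a\equiv1\pmod q$ with $a\equiv2\pmod{q_v}$. Then $a$ is holomorphic and
$2-a$ is logarithmic at $v$, contrary to Lemma \ref{lem: hodge}. So
$q=n_v\gcd(q,q_v)$ is composite, and $\Delta$ is obtuse. We will show that
\begin{equation}\label{eq: family}
(\theta_u,\theta_v,\theta_w)
=\Bigl(\frac1N,\frac{N-3}{2N},\frac{N+1}{2N}\Bigr),\qquad N\ge9.
\end{equation}
If $q=9$, then $N=9$ and $\theta_v$ is $\frac13$ or $\frac23$. The first is
\eqref{eq: family}, and the second contradicts Lemma \ref{lem: hodge} with
$a=5$.

Let $q\ge15$. If $L_v$ and $L_w$ are both less than $\frac12$, then both exceed
$\frac13$, and $a=-4$ violates \eqref{eq: star}. So we can write
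$\{v,w\}=\{y,z\}$ with $\lambda=1-L_z=L_y+2/q<\frac12$. Put
$\sigma(a)=1-x_z(a)$. By \eqref{eq: star}, $\sigma(a)\le\lambda$ whenever
$x_y(a)<L_y$, or $x_y(a)=L_y$ and $y$ is periodic.

This applies to all units with $x_y(a)=1/q_y$, because $L_y=1/q_y$ only when
$y$ is obtuse. If a prime $p$ divides $n_y$, all unit shifts of such an $a$
have $\sigma<\frac12$. This forces $p=3$ and $9\nmid N$, so $n_y=3$ and
$q_y\ge5$. One of the shifts $a$ then has $\sigma(a)>\frac13$. For periodic $y$
this is impossible: if $L_y\ge2/q_y$ we get $\lambda\ge\sigma(2a)>\frac23$, and
if $L_y=1/q_y$ then $\lambda\le\frac15+\frac2{15}=\frac13$. Thus $n_y\le3$, and
$n_y=1$ if $y$ is periodic. In particular $y=w$ and $z=v$.

Put $f=NL_w$. The integer $N\lambda=f+2n_u$ is a multiple of $n_v$. If $w$ were
not periodic, we would have $f=2n_w$. Then $n_u+n_w$ would be an even multiple
of $n_v$, giving $n_w>3$. So $w$ is periodic and $n_w=1$.

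Take $a$ with $x_w(a)=1/N$. By induction,
$\sigma(2^ia)=2^i\sigma(a)\le\lambda$ whenever $2^i\le f$. Since
$\sigma(a)\ge n_v/N$, this gives
\[
n_v(f+1)/2\le f+2n_u\le f+2n_v-4 .
\]
Hence $f\le2$. It follows that $f+2n_u=n_v$, and so $f=1$ by parity. Now
$L_v=1-1/q_v$, so every unit has $x_v\le L_v$. If $n_u>1$, there is a unit
$a\ne1$ with $a\equiv1\pmod q$. It has $x_u(a)<L_u$, which violates
\eqref{eq: star}. So $n_u=1$ and $n_v=3$, proving \eqref{eq: family}.

It remains to rule out \eqref{eq: family}. Put $\alpha=\pi/N$,
$\phi_k=(k+\frac12)\alpha$ and $E_k=ie^{i\phi_k}$. Up to scale, $X$ is a
$2N$-gon centered at $u$ and symmetric about the real axis. Its upper boundary
consists of the edge vectors
\[
E_1,E_0,\ E_3,E_2,\ \dots,\ E_{N-2},E_{N-3},\ E_N,
\]
and $E_k$ is glued to the mirror image of $E_{N-1-k}$. For $k=1,2$, the
vertical strips below $E_k$ and $E_{N-1-k}$ give a cylinder. For $k=1$ its
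width is $\sin\phi_1$. For $k=2$ its width is $\sin\phi_2-\sin\phi_0$, because
$E_N$ turns back underneath $E_{N-3}$. The midpoint of $E_k$ has height
\[
\tfrac12\cot\tfrac\alpha2\,\sin\phi_k+(-1)^k\cos\bigl(\phi_k+(-1)^k\alpha\bigr),
\]
so the circumferences are $(2\cot\frac\alpha2-4\sin\alpha)\sin\phi_k$. Each
boundary component of these cylinders contains a periodic point, so their
moduli must be commensurable. Hence
$\sin\phi_2/\sin\phi_0=4\cos^2\alpha+2\cos\alpha-1$ is rational. But
$\cos\alpha$ has degree at least three over $\Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: four}]
Suppose that $Y=M_\cQ$ is not a lattice surface. If $Y$ covered a torus, then
by Lemma \ref{lem: periods} it would cover a torus with a single branch point,
and would be a lattice surface \cite{GJ}. So $Y$ covers a unique primitive
surface $X$, which is a non-arithmetic lattice surface. By Proposition
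\ref{prop: test}(b), it suffices to show that $Y\to X$ splits.

Let $Z$ be the quotient of $X$ by the group of all rotations in $\Aff(X)$. The
rotations of $Y$ descend to $X$. So there is a locally isometric branched cover
$S_\cQ\to Z$, of some degree $\ell$, and $Y$ is a component of its pullback to
$X$. The sphere $Z$ has $r\ge3$ cone points. There is no branching elsewhere,
since no angle of $\cQ$ is a multiple of $\pi$. The cone points therefore have
$(r-2)\ell+2$ preimages. At most four of these are cone points of $S_\cQ$, so
the number $\nu$ of regular preimages satisfies
\begin{equation}\label{eq: count}
\nu\ge(r-2)\ell-2 .
\end{equation}

By Proposition \ref{prop: known}(b), $Y\to X$ has an aperiodic branch point. It
is a regular point, and it lies below a vertex of $\cQ$, so it has nontrivial
stabilizer in the rotation group. It is not fixed by $\iota$. Its image
$u\in Z$ thus has angle $2\pi/q$ with $q\ge3$ odd. Some cone point above $u$
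has local degree at least two, so $u$ contributes at most
$\lfloor(\ell-2)/q\rfloor$ to $\nu$. The image $w$ of a singularity of $X$
contributes nothing. Any other cone point contributes at most
$\lfloor\ell/q'\rfloor$ if its angle is $2\pi/q'$ for an integer $q'\ge2$, and
nothing otherwise.

If $r\ge4$, then \eqref{eq: count} forces $r=4$, $\ell=2$ and three branch
points, which is impossible. So $Z$ is the double of a triangle $\Delta$, and
$X=M_\Delta$. The triangle is scalene, since otherwise $X$ would have a further
rotation. Now \eqref{eq: count} leaves three cases: $\ell=2$; or $\ell=3$ and
$q'=3$; or $\ell\in\{3,4\}$ and $q'=2$. We will use freely that homeomorphisms
of $\bar X$ fixing the periodic points and the branch points preserve disc
systems.

\smallskip
{\em Case 1: $\ell=2$.}
Name the vertices so that $S_\cQ\to Z$ is branched over $u$ and $v$. We claim
that $Y$ is pulled back from a double cover of $\bar X$ with no more periodic
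branch points than aperiodic ones. If $N$ is odd, this follows from Proposition
\ref{prop: triangles}(b). If $4\mid N$, then $4\mid q_v$, and by
\eqref{eq: power} there is no branching above $v$. If $N\equiv2\pmod4$, then
$X\to\bar X$ is branched exactly above $v$ and $w$. So $Y$ is also pulled back
from a double cover branched above $u$ and $w$. By Proposition
\ref{prop: triangles}(a), one of the two choices has a single periodic branch
point. This proves the claim.

We can therefore choose a disc system with an even number of branch points in
each disc. Over its complement the double cover is given by a class in
$H^1(\bar X;\Z/2)$. Dragging an aperiodic branch point around a loop changes
this class by the dual of the loop. So the class can be made zero, and the
cover splits.

\smallskip
{\em Case 2: $\ell=3$ and $q'=3$.}
The vertex of angle $\pi/3$ has type $(3)$. If $u$ also had type $(3)$, the
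cone points of $S_\cQ$ would be $0$ and the cube roots of unity in a suitable
coordinate. But they must lie on a circle. So $u$ and $w$ have type $(2,1)$.
Since $N$ is odd, $Y\to X=\bar X$ is a connected triple cover with simple
branching.

Such a cover is determined, up to homeomorphisms of the source and the target,
by the genus of the target and the number of branch points \cite{GK}. One model
is a connected double cover with a third sheet attached along a slit. So some
arc between two branch points has a complement over which the cover is
disconnected. Cubes of half twists between branch points lift to the cover, so
we may prescribe the endpoints of the arc. Take one endpoint aperiodic. After a
small perturbation the arc is contained in a disc system, so the cover splits.

\smallskip
{\em Case 3: $\Delta=\cT_n$ with $n=q\ge5$, and $\ell\in\{3,4\}$.}
If $\ell=3$, then $m$ has type $(2,1)$, and $c,s$ have types $(3)$ and $(2,1)$
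in some order. If $\ell=4$, then $m$ has type $(2,2)$. A product of two double
transpositions is not a $3$-cycle, so the types of $c$ and $s$ are one of
\[
(4),(2,1,1);\qquad(2,2),(2,2);\qquad(2,1,1),(4);\qquad(3,1),(3,1).
\]

For the first two pairs, $S_\cQ\to Z$ factors through the double cover branched
over $c$ and $m$. The pullback of that cover splits by Case 1, and hence so
does $Y$. For the third pair, it factors through the double cover branched over
$m$ and $s$, whose pullback to $X$ is trivial. Then $Y\to X$ is a double cover,
branched over the singularity and over one of the two points above $c$. Put $c$
in the disc of $s$ and argue as in Case 1 with $H^1(X;\Z/2)$. When one point
above $c$ is dragged, the other moves too, but it is not a branch point and
does not affect the class.

In the remaining cases, suppose first that $3\mid n$. Since $c$ is a branch
point, $\ell=3$ and $\bar Y\to\bar X$ has simple branching. The argument of
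Case 2 applies.

Suppose finally that $3\nmid n$. Choose standard generators for the punctured
sphere $\bar X$. Let $\sigma_1,\dots,\sigma_n$ be the monodromies of $\bar Y$
at the $m$-points. Let $\tau,\tau'$ be those at $c$ and $s$, ordered so that
$\tau'$ is a $3$-cycle. The monodromy group is $S_3$ or $A_4$, so $\bar Y$ is
connected. Drag the point carrying $\tau$ once around another puncture. This
conjugates the monodromy at that puncture by the monodromy $g$ of a loop
enclosing both points, and changes no other monodromy except $\tau$. The
element $g$ is inverse to the cyclically ordered product of the unchanged
monodromies.

At the $i$th $m$-point, if $g$ is a $3$-cycle, repeating this operation gives
$\sigma_i$ any of its three possible values. For $\ell=4$, $g$ is always a
$3$-cycle. For $\ell=3$ it may be trivial. In that case we first drag around
the puncture carrying $\tau'$, which inverts $\tau'$ and makes $g$ a $3$-cycle.
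So we can make all the $\sigma_i$ equal. Over the complement of the
corresponding disc system, in which $c$ and $s$ share a disc, the monodromy
group has order two and is not transitive. Hence the cover splits.
\end{proof}

\begin{thebibliography}{CHM}

\bibitem[ASZ]{ASZ} P. Apisa, R. M. Saavedra and C. Zhang, {\em Periodic points
on the regular and double $n$-gon surfaces}, arXiv:2011.02668.

\bibitem[AW]{AW} P. Apisa and A. Wright, {\em Marked points on translation
surfaces}, Geom. Topol. 25 (2021).

\bibitem[BS]{BS} P. Baron and E. Shuvaeva, {\em Unique ergodicity of branched
covers of translation surfaces}, arXiv:2606.05492.

\bibitem[B]{B} J. Boulanger, {\em Connection points on double regular
polygons}, arXiv:2501.14657.

\bibitem[CHM]{CHM} Y. Cheung, P. Hubert and H. Masur, {\em Topological
dichotomy and strict ergodicity for translation surfaces}, Ergodic Theory
Dynam. Systems 28 (2008).

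\bibitem[C]{C} M. Cohen, {\em Looking for a billiard table which is not a
lattice polygon but satisfies Veech's dichotomy}, arXiv:1011.3217.

\bibitem[CW]{CW} M. Cohen and B. Weiss, {\em Parking garages with optimal
dynamics}, arXiv:1101.3772.

\bibitem[F]{F} S. Freedman, {\em Periodic points of Prym eigenforms},
arXiv:2210.13503.

\bibitem[GK]{GK} D. Gabai and W. H. Kazez, {\em The classification of maps of
surfaces}, Invent. Math. 90 (1987).

\bibitem[GHS]{GHS} E. Gutkin, P. Hubert and T. A. Schmidt, {\em Affine
diffeomorphisms of translation surfaces: periodic points, Fuchsian groups, and
arithmeticity}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

\bibitem[GJ]{GJ} E. Gutkin and C. Judge, {\em Affine mappings of translation
surfaces: geometry and arithmetic}, Duke Math. J. 103 (2000).

\bibitem[KS]{KS} R. Kenyon and J. Smillie, {\em Billiards on rational-angled
triangles}, Comment. Math. Helv. 75 (2000).

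\bibitem[LNZ]{LNZ} A. Larsen, C. Norton and B. Zykoski, {\em Strongly obtuse
rational lattice triangles}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[Ma]{Ma} H. Masur, {\em Hausdorff dimension of the set of nonergodic
foliations of a quadratic differential}, Duke Math. J. 66 (1992).

\bibitem[Mc1]{Mc1} C. T. McMullen, {\em Teichm\"uller geodesics of infinite
complexity}, Acta Math. 191 (2003).

\bibitem[Mc2]{Mc2} C. T. McMullen, {\em Prym varieties and Teichm\"uller
curves}, Duke Math. J. 133 (2006).

\bibitem[MW]{MW} M. Mirzakhani and A. Wright, {\em Full-rank affine invariant
submanifolds}, Duke Math. J. 167 (2018).

\bibitem[M\"o1]{Mo1} M. M\"oller, {\em Variations of Hodge structures of a
Teichm\"uller curve}, J. Amer. Math. Soc. 19 (2006).

\bibitem[M\"o2]{Mo2} M. M\"oller, {\em Periodic points on Veech surfaces and
the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. 165 (2006).

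\bibitem[P]{P} J.-C. Puchta, {\em On triangular billiards}, Comment. Math.
Helv. 76 (2001).

\bibitem[SW]{SW} J. Smillie and B. Weiss, {\em Veech's dichotomy and the
lattice property}, Ergodic Theory Dynam. Systems 28 (2008).

\bibitem[TZ]{TZ} D. Torres-Teigell and J. Zachhuber, {\em Orbifold points on
Prym--Teichm\"uller curves in genus three}, Int. Math. Res. Not. (2018).

\bibitem[V]{V} W. A. Veech, {\em Teichm\"uller curves in moduli space,
Eisenstein series and an application to triangular billiards}, Invent. Math. 97
(1989).

\bibitem[Vo]{Vo} Ya. B. Vorobets, {\em Planar structures and billiards in
rational polygons: the Veech alternative}, Russian Math. Surveys 51 (1996).

\end{thebibliography}

\end{document}
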